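# Short Proofs for Graph Covers and Computation Trees in Quadratic Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Ruozzi and Tatikonda proved two main theorems about Gaussian belief propagation. The first says that a matrix is walk-summable exactly when all of its graph covers are positive definite. The second says that, after a suitable reweighting of the messages, the eigenvalues of all computation trees have a common positive lower bound. We give short, self-contained proofs of both that use neither the Perron-Frobenius theorem nor Geršgorin discs. The second theorem reduces to one application of the Cauchy-Schwarz inequality, which also yields an explicit threshold for the weight with an optimal constant. As an application, we show that for positive definite matrices and large weights, the mean estimates converge under the cyclic asynchronous schedule.

## 1. Introduction

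This paper concerns message-passing methods for minimizing $f(x)=\frac12x^T\Gamma x-h^Tx$, where $\Gamma\in\mathbb R^{n\times n}$ is symmetric. For positive definite $\Gamma$, the minimizer $\Gamma^{-1}h$ is the mean of the Gaussian density proportional to $e^{-f}$. Gaussian belief propagation (GaBP) estimates this mean, along with the marginal variances, by local updates on the graph of $\Gamma$.

Convergence of GaBP was established under diagonal dominance by Weiss and Freeman (2001), under walk-summability by Malioutov et al. (2006), and under scaled diagonal dominance by Moallemi and Van Roy (2010). For other positive definite matrices, the computation trees of the algorithm may become indefinite, in which case the algorithm fails.

Ruozzi and Tatikonda (2013a) addressed this failure with two main theorems. The first characterizes walk-summability by graph covers; see also Ruozzi et al. (2009) and, for a recent appearance of the criterion, Watanabe (2026). The second shows that reweighting keeps the computation trees uniformly positive definite. We know of no later simplification of either proof, and we simplify both.

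For the theorem on covers, the original proof invokes the Perron-Frobenius theorem three times, passes to irreducible components, lifts eigenvectors, and compares the spectral radii of a matrix and its cover. We keep its order of implications and its 2-cover, which is the expansion of Gremban (1996), and replace those steps by a geometric series and a test vector. The series is a standard device for M-matrices (Berman and Plemmons, 1994), and antisymmetric vectors are standard for 2-covers (Bilu and Linial, 2006).

For the theorem on computation trees, the original proof introduces a depth-dependent scaling with an auxiliary parameter. It bounds Geršgorin discs separately at leaves, internal nodes and the root, and then tunes two parameters. We instead charge each edge of the tree to its lower endpoint and bound all off-diagonal terms at once, with no cases and no auxiliary parameter. The inequality involved is the elementary norm bound for a weighted shift on a directed tree (Jabłoński et al., 2012, Proposition 3.1.8), and we prove it where it is used.

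Section 2 describes the algorithm and its computation trees. Section 3 treats graph covers. Section 4 treats the eigenvalue bound and its consequences for the variances and the means, and Section 5 concludes. The complete proofs of the two main theorems are in Appendices A and B. They rely on no other result of this paper or of the papers above.

## 2. Preliminaries

Throughout, $\Gamma$ is symmetric with positive diagonal. It is not assumed to be positive definite unless we say so. Its graph $G$ has vertex set $\{1,\dots,n\}$ and an edge $(i,j)$ whenever $i\ne j$ and $\Gamma_{ij}\neq0$. We write $\partial i$ for the set of neighbors of $i$. The function $f$ is the sum of the potentials $\phi_i(x_i)=\frac12\Gamma_{ii}x_i^2-h_ix_i$ over the vertices and $\psi_{ij}(x_i,x_j)=\Gamma_{ij}x_ix_j$ over the edges.

### 2.1 The Reweighted Min-Sum Algorithm

Give every edge the same weight $c_{ij}=r\ge1$. The algorithm starts from $m^0\equiv0$ and computes, up to additive constants,

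$$
m^t_{i\to j}(x_j)=\min_{x_i}\Big[\frac{\psi_{ij}(x_i,x_j)}{r}+\phi_i(x_i)+(r-1)\,m^{t-1}_{j\to i}(x_i)+r\sum_{k\in\partial i\setminus j}m^{t-1}_{k\to i}(x_i)\Big].\tag{1}
$$

The belief at $i$ is $\tau_i^t=\phi_i+r\sum_{k\in\partial i}m^t_{k\to i}$. The case $r=1$ is GaBP.

### 2.2 Computation Trees

Substituting (1) repeatedly into $\tau^t_i$ produces the computation tree $T=T_i(t)$. Its nodes are the walks in $G$ of length at most $t$ that start at $i$, and its root $o$ is the walk of length zero. The parent $p(u)$ of a node $u\neq o$ is obtained by deleting the last step of $u$. We regard $u$ as a copy of its final vertex $\pi(u)$, and we abbreviate matrix entries such as $\Gamma_{\pi(u)\pi(v)}$ to $\Gamma_{uv}$.

The coefficients in (1) multiply along a walk. This gives node weights $\omega_o=1$ and

$$
\omega_u=\begin{cases}(r-1)\,\omega_{p(u)}&\text{if the last step of $u$ reverses the preceding step,}\\ r\,\omega_{p(u)}&\text{otherwise.}\end{cases}\tag{2}
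$$

When $r=1$, the nodes of weight zero are discarded. The node $u$ carries the potential $\omega_u\phi_{\pi(u)}$, and the edge to its parent carries $\omega_u/r$ times the corresponding $\psi$. The matrix $\Gamma_T$ of the tree, which is the Hessian of the sum of these potentials, is therefore given by

$$
x^T\Gamma_Tx=\sum_u\omega_u\Gamma_{uu}x_u^2+\frac2r\sum_{u\ne o}\omega_u\Gamma_{u\,p(u)}\,x_ux_{p(u)}.\tag{3}
$$

Eliminating variables from the leaves upward reproduces (1), so the min-marginal at the root is $\tau_i^t$.

### 2.3 Quadratic Minimization

Write $m_{i\to j}(x_j)=\frac12a_{i\to j}x_j^2+b_{i\to j}x_j$, and set

$$
J_i=\Gamma_{ii}+r\sum_{k\in\partial i}a_{k\to i},\qquad A_{i\setminus j}=J_i-a_{j\to i}.
$$

When $A_{i\setminus j}>0$, completing the square turns (1) into

$$
a_{i\to j}\leftarrow-\frac{(\Gamma_{ij}/r)^2}{A_{i\setminus j}},\qquad
b_{i\to j}\leftarrow\frac{\Gamma_{ij}/r}{A_{i\setminus j}}\Big(h_i-r\sum_{k\in\partial i}b_{k\to i}+b_{j\to i}\Big).\tag{4}
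$$

The variance estimate at $i$ is $1/J_i$, and the mean estimate is $\mu_i=(h_i-r\sum_{k\in\partial i}b_{k\to i})/J_i$.

Let $D$ be the diagonal part of $\Gamma$ and let $R=D^{-1/2}\Gamma D^{-1/2}-I$. Absolute values of matrices and vectors, and inequalities between vectors, are entrywise.

**Definition.** We call $\Gamma$ **walk-summable** if $|R|$ has spectral radius $\varrho(|R|)<1$. We call it **scaled diagonally dominant** if some vector $w>0$ satisfies $\Gamma_{ii}w_i>\sum_{j\ne i}|\Gamma_{ij}|w_j$ for every $i$.

## 3. Graph Covers

**Definition.** A **cover** of $G$ is a finite graph $H$ with a homomorphism $\pi:H\to G$ that restricts to a bijection $\partial u\to\partial\pi(u)$ at each vertex $u$. It is a **2-cover** if each vertex of $G$ has two preimages. The corresponding cover $\widetilde\Gamma$ of $\Gamma$ has the entry $\Gamma_{\pi(u)\pi(v)}$ when $u$ and $v$ are equal or adjacent in $H$, and zero otherwise.

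**Theorem 1** (Ruozzi and Tatikonda, 2013a). *For a symmetric matrix $\Gamma$ with positive diagonal, each of these conditions implies the other three:*

1. *walk-summability of $\Gamma$;*
2. *scaled diagonal dominance of $\Gamma$;*
3. *positive definiteness of every cover of $\Gamma$;*
4. *positive definiteness of every 2-cover of $\Gamma$.*

**Proof.** Summing over walks gives the scaling vector, and one 2-cover contains the quadratic form of $I-|R|$. The full argument is in Appendix A. ∎

## 4. Convergence Properties of the Reweighted Algorithm

Theorem 1 ties the covers of $\Gamma$ to weighted sums of the numbers $|R_{ij}|$. Computation trees are controlled by sums of their squares, so we set

$$
\sigma=\max_i\sum_jR_{ij}^2 .
$$

This suggests why reweighting helps. For integer $r$, the update (1) comes from splitting each edge into $r$ parallel edges, each with $1/r$ of the original strength (Ruozzi and Tatikonda, 2013b). Splitting preserves sums of absolute values but divides sums of squares by $r$.

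### 4.1 Convergence of the Variances

The second main theorem of Ruozzi and Tatikonda (2013a) asserts the existence of $r\ge1$ and $\epsilon>0$ such that no computation tree has an eigenvalue below $\epsilon$. We prove it with explicit values.

**Theorem 2.** *Let $\Gamma$ be symmetric with positive diagonal. Suppose that $r\ge2$ and $r>4\sigma$, and put $\theta=2\sqrt{\sigma/r}<1$. Then every computation tree $T$ satisfies*

$$
x^T\Gamma_Tx\ \ge\ (1-\theta)\sum_u\Gamma_{uu}x_u^2\qquad\text{for all }x.
$$

*In particular, its eigenvalues are at least $\epsilon=(1-\theta)\min_i\Gamma_{ii}$, whatever its root and depth.*

**Proof.** Normalize the diagonal in (3) and apply the Cauchy-Schwarz inequality to the second sum. The full argument is in Appendix B. ∎

Both conditions on $r$ reflect real obstructions. If $1<r<2$, a walk that goes back and forth along one edge for $k$ steps has weight $r(r-1)^{k-1}\to0$. The trees then have arbitrarily small diagonal entries, and no $\epsilon$ exists.

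To see that the constant 4 is optimal, take $n=d+1\geq3$, a unit diagonal, and all other entries equal to $q\in(0,1)$. This matrix is positive definite, and $\sigma=dq^2$. The total weight at depth $k$ is $N_k=dr(dr-1)^{k-1}$ for $k\geq1$, and $N_0=1$. Setting $x_u=(-1)^kN_k^{-1/2}$ at depth $k$ in (3) gives

$$
x^T\Gamma_Tx=t+1-\frac{2q}r\sum_{k=1}^t\sqrt{N_k/N_{k-1}}\ \le\ t+1-\frac{2qt}{r}\sqrt{dr-1}.
$$

Positivity for all $t$ forces $r^2\ge4q^2(dr-1)$, and hence $r>4\sigma-4$. Here $\sigma$ can be arbitrarily large.

The convergence of the variances follows from Theorem 2 by the monotonicity argument of Ruozzi and Tatikonda. We include asynchronous schedules, in which only some of the messages are recomputed at each step.

**Corollary 3.** *Under the hypotheses of Theorem 2, and for any schedule, the vector $a$ and the variance estimates converge monotonically. At all times,*

$$
(1-\theta)\Gamma_{ii}\le J_i\le A_{i\setminus j}\le\Gamma_{ii}.\tag{5}
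$$

**Proof.** Consider the synchronous schedule first. Since $J_i^t=\min\{x^T\Gamma_Tx:x_o=1\}$, Theorem 2 gives the first inequality in (5). The other two hold when $a^t\le0$, and (5) in turn gives $a^{t+1}\leq 0$. So (5) holds at all times.

The update map $F$ for $a$ preserves order wherever its denominators are positive, and $a^1\le a^0=0$. Thus $a^t$ is nonincreasing. It is bounded by (5), so it converges to a fixed point $a^*$ that also satisfies (5).

For a general schedule, updating any set of coordinates preserves the conditions $a^*\le a\le0$ and $F(a)\le a$. These give both monotone convergence and (5). ∎

### 4.2 Convergence of the Means

Ruozzi and Tatikonda (2013a) conjectured that, for positive definite $\Gamma$, a large enough weight makes the asynchronous algorithm converge. Ding et al. (2026) still describe the evidence as empirical. The explicit bound (5) gives a proof for the *cyclic* schedule, in which each sweep visits $j=1,\dots,n$ in turn and recomputes all messages into $j$. This application is not needed for the main theorems. It uses the limit $r\to\infty$, which is known to correspond to the mean-field approximation (Wiegerinck and Heskes, 2003; Cseke and Heskes, 2011).

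**Corollary 4.** *If $\Gamma$ is positive definite and $r$ is sufficiently large, then under the cyclic schedule the messages converge and $\mu\to\Gamma^{-1}h$.*

**Proof.** Sweep $t$ acts on $b$ by an affine map $b\mapsto L_tb+d_t$. For fixed $r$, Corollary 3 shows that $L_t$ and $d_t$ converge as $t\to\infty$. As $r\to\infty$, (4) and (5) show that $L_t\to L$ uniformly in $t$, where $L$ is one sweep of

$$
b_{i\to j}\leftarrow\Gamma_{ij}z_i,\qquad\text{with } z_i=-\frac1{\Gamma_{ii}}\sum_{k\in\partial i}b_{k\to i}.
$$

In this limiting iteration, a visit to $j$ replaces $z_j$ by $-\sum_{i\in\partial j}\Gamma_{ij}z_i/\Gamma_{jj}$ and leaves the rest of $z$ unchanged. This is the Gauss-Seidel method for $\Gamma z=0$. For a symmetric positive definite matrix, that method converges to the solution from every starting point (Golub and Van Loan, 1996, Section 10.1). Hence $L^kb\to0$ for every $b$, and so $\|L\|<1$ in some induced norm.

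Fix $r$ large enough that $\lambda=\sup_t\|L_t\|<1$, and let $b^*$ be the fixed point of the limit of the maps $b\mapsto L_tb+d_t$. Then $\|b^{t+1}-b^*\|\le\lambda\|b^t-b^*\|+o(1)$, so $b^t\to b^*$. Each message changes once per sweep, so the vectors within a sweep have the same limit. The limiting messages are therefore a fixed point of (4).

At this fixed point, put $e_{ij}=a_{i\to j}\mu_j+b_{i\to j}-\Gamma_{ij}\mu_i/r$. Substituting (4) gives $A_{i\setminus j}\,e_{ij}=(\Gamma_{ij}/r)\,e_{ji}$. For large $r$, (5) gives $|\Gamma_{ij}|/r<A_{i\setminus j}$ on every directed edge, so $e=0$. Consequently,

$$
h_j=\Gamma_{jj}\mu_j+r\sum_{i\in\partial j}(a_{i\to j}\mu_j+b_{i\to j})=(\Gamma\mu)_j.\qquad\blacksquare
$$

## 5. Conclusions and Future Research

Both main theorems follow from direct estimates of quadratic forms. For computation trees, the estimate also shows that a weight just above $\max\{2,4\sigma\}$ suffices for the variances. Two questions about the means are not settled here. Corollary 4 gives no explicit weight, and it does not cover arbitrary schedules in which every vertex is visited infinitely often.

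## Appendix A. Proof of Theorem 1

We may assume that $\Gamma=I+R$. Indeed, passing to $D^{-1/2}\Gamma D^{-1/2}$ preserves $R$, replaces a scaling vector $w$ by $D^{1/2}w$, and changes each cover by a diagonal congruence. Condition 2 then says that $|R|w<w$ for some $w>0$.

- **(1 ⇒ 2)** The series $w=\sum_{k\ge0}|R|^k\mathbf 1$ converges, and $w=\mathbf 1+|R|w>|R|w\ge0$.

- **(2 ⇒ 3)** On a cover $H$, put $w_u=w_{\pi(u)}$. Apply $2|x_ux_v|\le\frac{w_v}{w_u}x_u^2+\frac{w_u}{w_v}x_v^2$ to every edge $(u,v)$. Since $\pi$ is bijective on neighborhoods, we obtain, for $x\ne0$,

$$
x^T\widetilde\Gamma x\ \ge\ \sum_u\Big(1-\frac{(|R|w)_{\pi(u)}}{w_{\pi(u)}}\Big)x_u^2\ >\ 0.
$$

- **(3 ⇒ 4)** A 2-cover is a cover.

- **(4 ⇒ 1)** Take two copies of the vertex set. Lift the edges with $R_{ij}<0$ within the copies, and those with $R_{ij}>0$ between them. With $R^\pm=(|R|\pm R)/2$, this 2-cover has the matrix

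$$
\begin{pmatrix}I-R^-&R^+\\R^+&I-R^-\end{pmatrix}.
$$

  Its quadratic form at $(z,-z)$ is $2z^T(I-|R|)z$, so $z^T|R|z<1$ for every unit vector $z$. Let $x$ be a unit eigenvector of $|R|$ with eigenvalue $\lambda$, and take $z=|x|$. Then $|\lambda|=\big|x^T|R|x\big|\le z^T|R|z<1$. ∎

## Appendix B. Proof of Theorem 2

Put $y_u=\sqrt{\omega_u\Gamma_{uu}}\,x_u$. Then (3) reads

$$
x^T\Gamma_Tx=\|y\|^2+2\sum_{u\ne o}s_u\,y_uy_{p(u)},\qquad s_u=\frac{R_{u\,p(u)}}r\sqrt{\frac{\omega_u}{\omega_{p(u)}}}.
$$

By (2), $s_u^2\le R_{u\,p(u)}^2/r$. The children of a node $v$ are copies of distinct neighbors of $\pi(v)$, so $\sum_{u:\,p(u)=v}s_u^2\le\sigma/r$. The Cauchy-Schwarz inequality now gives

$$
\Big|\sum_{u\ne o}y_u\cdot s_uy_{p(u)}\Big|\ \le\ \|y\|\,\Big(\sum_vy_v^2\sum_{u:\,p(u)=v}s_u^2\Big)^{1/2}\ \le\ \sqrt{\sigma/r}\;\|y\|^2.
$$

Hence $x^T\Gamma_Tx\ge(1-\theta)\|y\|^2$. Since $r\ge2$, every $\omega_u$ is at least 1, and so $\|y\|^2\ge\sum_u\Gamma_{uu}x_u^2$. ∎
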